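\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\diam}{diam}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The optimal light cone for long-range lattice bosons across a particle-free region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast information can cross an initially empty shell in a system of lattice bosons at positive density, when hopping and interactions decay as $|x-y|^{-\alpha}$ with $\alpha>d$. The light cone is linear if and only if $\alpha\ge 3d/2+1$. The best earlier bound of this kind that is uniform in the particle number required $\alpha>3d+1$. Below the threshold we find the exact exponent of the cone and attain it with time-independent Hamiltonians. The underlying maximal velocity bound holds for all states, regions and moments, with leading constant one and an optimal remainder. The proofs use spacetime localization observables that are exactly monotone.
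\end{abstract}

\maketitle

Lieb-Robinson bounds (LRBs) \cite{LR} limit the speed of signals in lattice systems. For spins with couplings of size $|x-y|^{-\alpha}$ in $d$ dimensions, the threshold for a linear light cone is $\alpha=2d+1$ \cite{CL,KS,Tran}. For a single particle it is $\alpha=d+1$ \cite{Tran}. Bosons can pile up, and in general states of bounded density they can signal faster than linearly, both for short-range \cite{KVS,EL} and for long-range couplings \cite{RSK}. Linear cones are recovered when the signal has to cross an empty region \cite{SHOE,FLS2}.

This paper concerns the latter situation for the Hamiltonians
\begin{equation}\label{H}
H=\sum_{x,y\in\Lambda}h_{xy}a_x^*a_y+\frac12\sum_{x,y\in\Lambda}w_{xy}a_x^*a_y^*a_ya_x
\end{equation}
on the bosonic Fock space over a finite set $\Lambda\subset\Z^d$. The matrix $h$ is Hermitian, $w$ is real symmetric, and for some $\alpha>d$,
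\begin{equation}\label{decay}
|h_{xy}|,\ |w_{xy}|\le J|x-y|^{-\alpha}\qquad(x\ne y).
\end{equation}
On-site terms are unrestricted.

Lemm, Rubiliani, Sigal and Zhang \cite{LRSZ} proved a maximal velocity bound (MVB) for $\alpha>d+2$. It states that the number of particles which outrun the cone over a distance $\eta$ is $O(\eta^{-p}N)$, for integers $p<\alpha-d-1$. They deduced an LRB for localized initial states, with error $O(|t|r^{-p}N^2)$ at distance $r$. Both errors diverge with the particle number $N$.

For particle transport, Lemm, Rubiliani and Zhang removed the dependence on $N$, first for $\alpha>2d+1$ with an additive error of the order of the density \cite{LRZ1}, and then for $\alpha>d+1$ under upper and lower density bounds \cite{LRZ2}. Recent bounds on local moments need only an upper density bound \cite{RSK,EL}, and those of Elgart and Lemm \cite{EL} reach all $\alpha>d$. Macroscopic transport is treated in \cite{FLS1,VKS}. These estimates do not identify the size of the leakage outside the cone. For information, the best result we know is \cite{LRZ2}: across an empty shell of width $r$, at bounded density and for $\alpha>3d+1$, an LRB holds with error $O(|t|r^{-\lfloor\alpha-3d-1\rfloor})$.

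We give sharp answers to both questions. \textbf{Theorem \ref{thmMVB}} is an MVB with the optimal remainder. It improves $\eta^{-p}$ in \cite{LRSZ} to $t^2\eta^{-2p-2}$, and under \eqref{decay} it replaces $N$ by a quasi-local observable. From it we derive a light-cone approximation, \textbf{Theorem \ref{thmLCA}}, and an LRB, \textbf{Theorem \ref{thmLRB}}. They show that at bounded density a signal needs a time of order $r^\zeta$ to cross an empty shell of width $r$ around a fixed region, where
\begin{equation}\label{zeta}
\zeta=\begin{cases}
1,&\alpha\ge\frac{3d}2+1,\\[3pt]
\frac{2(\alpha-d)}{d+2},&d+1\le\alpha\le\frac{3d}2+1,\\[3pt]
\frac{2(\alpha-d)^2}{2\alpha-d},&d<\alpha\le d+1.
\end{cases}
\end{equation}
\textbf{Theorem \ref{thmOpt}} shows that this time is attained within the class \eqref{H}--\eqref{decay}. The two bounds agree up to constant factors, except at $\alpha=d+1$, where we lose an arbitrarily small power of $r$.

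The threshold $3d/2+1$ lies strictly between the single-particle and spin thresholds. Thus the effect emphasized in \cite{LRSZ}, a linear cone at decay rates where spins have none, survives the thermodynamic limit exactly for $3d/2+1\le\alpha<2d+1$.

Our proofs build on the method of adiabatic spacetime localization observables (ASTLOs), which originates in \cite{SS} and was developed for bosons in \cite{FLS1,FLS2,LRSZ}. Weights of unbounded support were used to close such estimates in \cite{EL,RSK}. Further borrowed ideas are indicated in Section \ref{secKey}.

\section{Setup and main results}

A state is a functional $\omega(A)=\mathrm{Tr}(\rho A)$ given by a density matrix $\rho$. We write $A(t)=e^{itH}Ae^{-itH}$ and $\omega_t(A)=\omega(A(t))$. For $S\subset\Lambda$, let $H_S$ be \eqref{H} with $S$ in place of $\Lambda$, let $A^S(t)$ be the corresponding evolution, and put $N_S=\sum_{x\in S}n_x$, where $n_x=a_x^*a_x$. The bounded operators supported in $S$ that commute with $N=N_\Lambda$ form the set $\cB_S$.

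For a nonempty $X\subset\Lambda$ with Euclidean distance function $d_X$, let
\[
[X]_\eta=\{z\in\Z^d:d_X(z)\le\eta\},\qquad X_\eta=[X]_\eta\cap\Lambda,
\]
and $X_\eta^c=\Lambda\setminus X_\eta$. Put $\beta=\min(1,\alpha-d)$ and
\begin{equation}\label{kappa}
\kappa=\sup_{L>0}\,\sup_{x\in\Lambda}\,L^\beta\sum_{y\in\Lambda}|h_{xy}|\min\Big(1,\frac{|x-y|}L\Big).
\end{equation}
In the upper bounds we assume $\alpha\ne d+1$, so that $\kappa\le C(d,\alpha)J$. The case $\alpha=d+1$ is covered by lowering $\alpha$ slightly. For $\alpha>d+1$, $\kappa$ equals the velocity bound $\kappa_0$ used in \cite{LRSZ}, where
\[
\kappa_p=\sup_{x\in\Lambda}\sum_{y\in\Lambda}|h_{xy}||x-y|^{p+1}.
\]

Distant particles enter our estimates through the kernel $K_\eta(z)=\eta^{-d}(1+|z|/\eta)^{-\alpha}$ and the observable
\begin{equation}\label{T}
T_{L,\eta}=\sum_{y\in X_\eta^c}\ \sum_{z\in[X]_{2L}}K_\eta(y-z)\,n_y .
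\end{equation}
If the state satisfies the density bound
\begin{equation}\label{dens}
\omega(n_x^q)\le\lambda^q\qquad(x\in\Lambda),
\end{equation}
then Minkowski's inequality gives, for $q,\eta\ge1$,
\begin{equation}\label{Tbound}
\omega(T_{L,\eta}^q)^{1/q}\le C\lambda\,|[X]_{2L}| .
\end{equation}

Unless stated otherwise, constants $c,C>0$ depend only on $d$, $\alpha$, $J$, $v$ and a positive lower bound for $v-\kappa$ (for $v-2\kappa$ when $v>2\kappa$ is assumed). Constants $C_\lambda$ may also depend on $\lambda$. None of them depends on $\Lambda$, $X$, $N$ or the moment order $q$. We write $n^{(q)}=n(n-1)\cdots(n-q+1)$.

\begin{theorem}[Sharp MVB]\label{thmMVB}
The following hold for every real $w$, every state $\omega$, every $X\subset\Lambda$ and every integer $q\ge1$.

(i) Let $p\ge0$ be real and $v>\kappa_0$. Condition \eqref{decay} is not needed here. There is $C=C(p,\kappa_p,\kappa_0,v)$ such that for $\eta>0$ and $|t|\le\eta/v$,
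\begin{equation}\label{MVB1}
\omega_t(N_X^{(q)})^{\frac1{2q}}\le\omega(N_{X_\eta}^q)^{\frac1{2q}}+\frac{C|t|}{\eta^{p+1}}\,\omega(N^q)^{\frac1{2q}} .
\end{equation}

(ii) Let $h$ obey \eqref{decay} and let $v>\kappa$. For $1\le L\le\eta$ and $|t|\le L^\beta/v$,
\begin{equation}\label{MVB2}
\omega_t(N_X^{(q)})^{\frac1{2q}}\le\omega(N_{X_\eta}^q)^{\frac1{2q}}+\frac{C|t|}{\eta^{\alpha-d}}\,\omega(T_{L,\eta}^q)^{\frac1{2q}} .
\end{equation}
\end{theorem}

Ordinary moments are controlled as well, because $(n-q+1)_+^q\le n^{(q)}$. For $q=1$, part (i) gives \cite[Theorem 1(i)]{LRSZ} with $\eta^{-2p}$ in place of $\eta^{-p}$. This order is optimal. Indeed, join two sites at distance $\eta+1$ by the amplitude $(\eta+1)^{-p-1}$ and put all particles on one of them. At time $t$ the other has mean occupation $N\sin^2(t(\eta+1)^{-p-1})$.

By \eqref{Tbound}, part (ii) is stable in the thermodynamic limit. It needs no lower density bound, so it applies to states with an empty shell,
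\begin{equation}\label{shell}
\omega(N_{X_r\setminus X})=0 .
\end{equation}

\begin{theorem}[Light-cone approximation]\label{thmLCA}
Assume \eqref{decay}. Let $v>2\kappa$, $1\le\xi\le r/2$ and $|t|\le\xi^\beta/v$, and let $\omega$ satisfy \eqref{shell}. With $T=T_{\xi,r}$, put
\begin{equation}\label{E}
E=\frac{t^2N_X}{\xi^{2(\alpha-d)}}+\frac{t^2\,T}{r^{2(\alpha-d)}}\Big(1+N_X+\frac{N_X^2(1+T)}{\xi^{2d}}\Big)
\end{equation}
and $\cE=\omega(\min(1,E))^{1/2}$. Then for $A\in\cB_X$,
\begin{equation}\label{LCA}
\omega\big(|A(t)-A^{X_\xi}(t)|^2\big)^{1/2}\le C\|A\|\,\cE,
\end{equation}
where $|\Delta|^2=\Delta^*\Delta$. Moreover, with $H^0=H_{X_\xi}+H_{X_\xi^c}$,
\begin{equation}\label{dec}
\omega\big(|e^{-itH}-e^{-itH^0}|^2\big)^{1/2}\le C\cE .
\end{equation}
\end{theorem}

In the setting of \cite{LRSZ} all particles start in $X$. Then $T$ vanishes on the state, and the error is $C\|A\||t|\xi^{d-\alpha}\omega(N_X)^{1/2}$. This decays at the edge of the cone for every $\alpha>d+1$. For the couplings \eqref{decay}, the error in \cite[Theorem 3]{LRSZ} is $C\|A\||t|\xi^{-p}\omega(N_X^2)$ with $p<\alpha-d-1$.

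\begin{theorem}[Weak Lieb-Robinson bound]\label{thmLRB}
Assume \eqref{decay}. Let $\omega$ satisfy \eqref{shell}, and \eqref{dens} for some $q\in[1,4]$. Let $A\in\cB_X$, let $B$ be supported in $X_r^c$, and let $\|A\|,\|B\|\le1$.

(i) If $v>2\kappa$, $\max(1,\diam X)\le\xi\le r/2$ and $|t|\le\xi^\beta/v$, then both $\cE$ and $|\omega([A(t),B])|$ are at most
\begin{equation}\label{LRB1}
C_\lambda\Big(|X|^{1/2}\,|t|\,\big(\xi^{d-\alpha}+\xi^{d/2}r^{d-\alpha}\big)\Big)^{q/4}.
\end{equation}

(ii) If $r\ge r_0(d,\alpha,\diam X)$, then for all $t$,
\begin{equation}\label{LRB2}
|\omega([A(t),B])|\le C_\lambda\big(|X|^{1/2}\,|t|\,r^{-\zeta}\big)^{q/4}.
\end{equation}
\end{theorem}

Take $\alpha>3d/2+1$, $\xi=r/2$ and $q=4$. Then
\begin{equation}\label{LRB3}
|\omega([A(t),B])|\le C_\lambda|X|^{1/2}\,|t|\,r^{3d/2-\alpha}
\end{equation}
for $|t|\le r/(2v)$, which tends to zero uniformly in this range as $r\to\infty$. The speed is the same as in \cite{LRSZ,LRZ2}. With second moments only, as assumed in \cite{LRZ2}, we get the square root of \eqref{LRB3}. The shape of the cone requires nothing more than a bounded mean density.

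\begin{theorem}[Optimality]\label{thmOpt}
Let $\alpha>d$, $J>0$ and $X=\{0\}$. Call $(\Lambda,H,\omega)$ an $r$-model if $w=0$, $h$ obeys \eqref{decay}, and $\omega$ is a pure state of fixed particle number with $\omega(N_{X_r})=0$ and $\omega(n_x^q)\le2q^q$ for all $x$ and all integers $q\ge1$. There are $c,C>0$, depending on $d,\alpha,J$, with the following properties.

(i) For every $L\ge1$ and every integer $r\ge CL$, there are an $r$-model and $t\in[cL^\beta,CL^\beta]$ such that
\[
\omega_t(n_0)\ge c\,t^2L^dr^{2(d-\alpha)} .
\]

(ii) For every integer $r\ge C$, there are an $r$-model, a time $0<t\le Cr^\zeta$, and $A\in\cB_X$, $B\in\cB_{X_r^c}$ of norm one such that $|\omega([A(t),B])|\ge c$.
\end{theorem}

Part (i) matches the remainder in \eqref{MVB2} for $q=1$, and part (ii) matches the cone \eqref{LRB2}.

\section{Applications}

Let $\rho_t=e^{-itH}\rho e^{itH}$. For unitaries $U,U'$ one has $\|U\rho U^*-U'\rho U'^*\|_1\le2\|(U-U')\rho^{1/2}\|_2$. Hence \eqref{dec} gives
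\begin{equation}\label{trace}
\|\rho_t-e^{-itH^0}\rho e^{itH^0}\|_1\le C\cE .
\end{equation}
The two consequences below therefore apply to all bounded observables, whether or not they conserve the particle number.

\paragraph{Creation of correlations.}
The shell is in the vacuum state, and $e^{-itH^0}$ factorizes between $X_\xi$ and $X_\xi^c$. So \eqref{trace} implies the following.

\begin{corollary}
In the setting of Theorem \ref{thmLCA}, let $\rho$ be a product state between $X$ and its complement. Then $\rho_t$ is within trace distance $C\cE$ of a product state between $X_\xi$ and $X_\xi^c$.
\end{corollary}

\paragraph{Signals and state control.}
Suppose that a sender in $X_r^c$ encodes a bit by preparing either $\rho$ or $\rho'$. Under $H^0$ the two states have the same restriction to $X_\xi$ at all times, and we can apply \eqref{trace} to each.

\begin{corollary}
In the setting of Theorem \ref{thmLCA}, let $\rho$ and $\rho'$ satisfy \eqref{shell}, have the same restriction to $X$, and have errors $\cE$ and $\cE'$. Then the restrictions of $\rho_t$ and $\rho_t'$ to $X_\xi$ are within trace distance $C(\cE+\cE')$.
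\end{corollary}

If both states have bounded density, the choice $\xi=r^{\zeta/\beta}/2$ in \eqref{LRB1} shows that sending the bit takes a time of order $r^\zeta$. The proof of Theorem \ref{thmOpt} exhibits two states that achieve this.

\section{Key steps in the proofs}\label{secKey}

This section describes the ideas. Complete proofs are in the Supplemental Material below.

\paragraph{Theorem \ref{thmMVB}.}
We construct one-particle weights $f_s$ for which $\sum_xf_s(x)n_x$ decreases along the evolution, with no remainder and for all phases of the hopping. In first quantization, products of such weights decrease too, so all moments follow at once. Products of exponential weights appear in \cite{FLSZ}.

The building block is a truncated power $(L-|x-z|-v's)_+^m$. Hops that are short compared with the distance to its edge are absorbed by the motion of the edge. All other hops carry a factor $(|x-y|/L)^m$. This replaces the Taylor expansion and the recursion in \cite{LRSZ}. The translates of the block obey a closed convolution inequality, which can be iterated as in \cite{HK}. We sum them into one monotone weight by the generalized relative entropy identity of \cite{MMP}.

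\paragraph{Theorems \ref{thmLCA} and \ref{thmLRB}.}
Duhamel's formula with $H-H^0$, as used in \cite{FLS2,LRSZ}, loses a factor of $t$ at the boundary of $X_\xi$. We insert a many-body cutoff $P$ that varies on the scale $\xi$, like an identification operator in scattering theory, and estimate $HP-PH^0$ instead. Its short-range part has an extra factor $\xi^{-\beta}$, which compensates the time integral.

\paragraph{Theorem \ref{thmOpt}.}
A condensate at distance $r$ feeds an amplitude of order $tr^{d-\alpha}$ into each site near the origin. The hopping can focus the contributions of $L^d$ sites in time $t\sim L^\beta$. About $t^2L^dr^{2(d-\alpha)}$ bosons then arrive, and setting this number equal to one gives the two nonlinear branches of \eqref{zeta}. Collective couplings and dyadic spreading come from the single-particle protocols of \cite{Guo,Tran}, which were made time-independent in \cite{Yuan}.

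\section{Conclusions}

We have found the size of the particle leakage outside the light cone for long-range lattice bosons, and with it the optimal exponent for signals crossing an empty shell at positive density. Our extremal Hamiltonians are not translation invariant, and we do not know whether translation invariance lowers the threshold $3d/2+1$. Possible logarithmic corrections at $\alpha=d+1$ also remain open. Information propagation without an empty shell is a different problem, for which we refer to \cite{RSK}.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetheorem}{S\arabic{theorem}}

Here we prove Theorems \ref{thmMVB}--\ref{thmOpt}. The proofs do not rely on results from the cited papers.

\medskip
\textbf{Organization.} Section A reduces many-body estimates to the construction of monotone one-particle weights. Section B constructs these weights, and Section C deduces the MVB. Section D proves the light-cone approximation and the LRB. Section E contains the examples.

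\subsection{Preliminaries}

The case $t=0$ is trivial and the hypotheses are invariant under $H\to-H$, so we take $t>0$. We abbreviate
\[
\theta_\eta=t\eta^{d-\alpha}.
\]
The $n$-particle sector consists of the symmetric functions in the finite-dimensional space $\ell^2(\Lambda^n)$. On it,
\[
H=\sum_kh_k+V,\qquad V=\sum_{k<l}w_{x_kx_l},
\]
where a subscript $k$ on a one-particle operator means that it acts on the variable $x_k$. The same formula defines $H$ on all of $\ell^2(\Lambda^n)$. We write $\dG(b)=\sum_kb_k$, so that $\dG(f)=\sum_xf(x)n_x$ for a function $f$.

\subsubsection{The kernel}

Convolutions are taken on $\Z^d$. For $\frac14\le L\le\eta$ we have
\begin{gather}
\sum_zK_L(z)\le C,\qquad L^{-d}\one_{|z|\le L}\le CK_L(z),\qquad K_L(z)\le CK_L(z')\ \text{ if }|z-z'|\le L,\label{K1}\\
|z|^{-\alpha}\le C_\eps\,\eta^{d-\alpha}K_\eta(z)\ \text{ if }|z|\ge\eps\eta,\qquad\qquad K_L*K_\eta\le CK_\eta.\label{K2}
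\end{gather}
Only the last inequality needs an argument. In $\sum_yK_L(y)K_\eta(z-y)$, the terms with $|y|\le(\eta+|z|)/2$ satisfy $K_\eta(z-y)\le2^\alpha K_\eta(z)$. The others satisfy $K_L(y)=L^{\alpha-d}(L+|y|)^{-\alpha}\le2^\alpha K_\eta(z)$. In each case the remaining factor is summed by \eqref{K1}.

\subsubsection{Monotone weights}

For a Lipschitz path of functions $f_s:\Lambda\to[0,\infty)$ and for $u:\Lambda\to[0,\infty)$, define
\[
\cD[f_s](u)=\sum_x\partial_sf_s(x)\,u_x^2+\sum_{x,y}|h_{xy}|\,|f_s(x)-f_s(y)|\,u_xu_y .
\]
For nonnegative $f,f^+$ we write $f\preceq_tf^+$ if there is such a path on $[0,t]$ with $f_t\ge f$, $f_0\le f^+$, and $\cD[f_s](u)\le0$ for almost every $s$ and all $u\ge0$. The constant path shows that $\one_X\preceq_t1$.

\begin{lemma}[Products of monotone weights]\label{lemProd}
Let $f^k\preceq_tf^{k,+}$ for $k=1,\dots,q$, where $q\le n$. Let $\psi\in\ell^2(\Lambda^n)$, not necessarily symmetric, and put $\psi_s=e^{-isH}\psi$. Then
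\begin{equation}\label{prod}
\Big\langle\psi_{\pm t},\prod_{k\le q}f^k(x_k)\,\psi_{\pm t}\Big\rangle\le\Big\langle\psi,\prod_{k\le q}f^{k,+}(x_k)\,\psi\Big\rangle .
\end{equation}
In particular, $f\preceq_tf^+$ implies the operator inequalities
\begin{equation}\label{mom}
\dG(f)(\pm t)\le\dG(f^+),\qquad \dG(f)^2(\pm t)\le\dG(f^+)^2+\|f\|_\infty\,\dG(f^+).
\end{equation}
\end{lemma}

\begin{proof}
Let $f^k_s$ be the paths. Since $V$ commutes with functions of the positions,
\[
\frac{d}{ds}\Big\langle\psi_{\pm s},\prod_{k\le q}f_s^k(x_k)\psi_{\pm s}\Big\rangle
=\sum_{k\le q}\ \sum_{(x_j)_{j\ne k}}\ \prod_{j\le q,\,j\ne k}f^j_s(x_j)\ \big\langle\varphi,(\partial_sf^k_s\pm i[h,f^k_s])\varphi\big\rangle .
\]
Here $\varphi\in\ell^2(\Lambda)$ is $\psi_{\pm s}$ as a function of $x_k$, with the other variables fixed. The last factor is at most $\cD[f^k_s](|\varphi|)\le0$. Integration gives \eqref{prod}. For \eqref{mom}, apply \eqref{prod} to single particles and to pairs, and use $\dG(f)^2\le\sum_{k\ne l}f(x_k)f(x_l)+\|f\|_\infty\dG(f)$.
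\end{proof}

\subsection{Construction of monotone ASTLOs}

\begin{lemma}[Truncated powers]\label{lemFront}
Let $m\ge1$, $0<\delta<1$ and $L>0$. Let $R:\Lambda\to(-\infty,L]$ be $1$-Lipschitz, and suppose that
\[
\sup_x\sum_{y:\,|x-y|\le L}|h_{xy}||x-y|\le(1-\delta)^mv' .
\]
Then $g_s=L^{-m}(R-v's)_+^m$ satisfies, for $s\ge0$ and $u\ge0$,
\begin{equation}\label{front}
\cD[g_s^2](u)\le2\delta^{-m}\sum_{x,y}g_s(x)u_x\,|h_{xy}|\min\Big(1,\frac{|x-y|}L\Big)^mu_y .
\end{equation}
\end{lemma}

\begin{proof}
The function $\varrho_x=(R(x)-v's)_+$ is $1$-Lipschitz with values in $[0,L]$. The time derivative contributes $-2mv'L^{-2m}\sum_x\varrho_x^{2m-1}u_x^2$ to $\cD[g_s^2](u)$. Label each pair of distinct sites so that $\varrho_x\ge\varrho_y$.

If $|x-y|\le\delta\varrho_x$, then $|x-y|\le L$ and $\varrho_y\ge(1-\delta)\varrho_x$. Hence
\[
\varrho_x^{2m}-\varrho_y^{2m}\le2m|x-y|\varrho_x^{2m-1}\le2m(1-\delta)^{-m}|x-y|(\varrho_x\varrho_y)^{m-1/2}.
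\]
By the Schur test applied to the vector $\varrho^{m-1/2}u$, these pairs contribute at most $2mv'L^{-2m}\sum_x\varrho_x^{2m-1}u_x^2$. This is cancelled by the time derivative.

For every other pair, $\varrho_x\le\min(L,|x-y|/\delta)$, and so
\[
g_s(x)^2-g_s(y)^2\le g_s(x)^2\le g_s(x)\,\delta^{-m}\min(1,|x-y|/L)^m .
\]
Each pair occurs twice in $\cD$, which gives \eqref{front}.
\end{proof}

\begin{proposition}[Moment condition]\label{propMom}
Under the assumptions of Theorem \ref{thmMVB}(i),
\[
\one_X\preceq_tC\one_{X_\eta}+Ct^2\eta^{-2p-2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemFront} with $L=\eta$, $R=\eta-d_X$, $m=p+1$, $v'=(v+\kappa_0)/2$, and $\delta$ so small that $(1-\delta)^mv'\ge\kappa_0$. With $\gamma=\delta^{-m}\kappa_p\eta^{-p-1}$, the Schur test gives
\[
\cD[g_s^2](u)\le2\gamma\|g_su\|\|u\|\le t^{-1}\|g_su\|^2+t\gamma^2\|u\|^2 .
\]
Therefore $f_s=e^{-s/t}g_s^2+(t-s)t\gamma^2$ has $\cD[f_s]\le0$. Moreover $f_t\ge e^{-1}(1-v'/v)^{2m}\one_X$ and $f_0\le\one_{X_\eta}+t^2\gamma^2$. A constant multiple of $f_s$ is the required path.
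\end{proof}

For $f:\Lambda\to[0,\infty)$, extended by zero to $\Z^d$, put $f^{[L]}(z)=\max_{|x-z|\le L}f(x)$.

\begin{proposition}[Power-law hopping]\label{propPow}
Let $h$ obey \eqref{decay}, and let $v>\kappa$, $\frac14\le L\le\eta$ and $0<t\le L^\beta/v$. If $f\ge0$ is supported in $S\subset\Lambda$, then
\begin{equation}\label{pow}
f\ \preceq_t\ C\,\one_{S_\eta}\,\big(K_L*f^{[L]}\big)+C\theta_\eta^2\,\one_{S_\eta^c}\,\big(K_\eta*f^{[L]}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{1. A closed system of inequalities.} Choose $0<\eps<\frac15$ with $(1-5\eps)v\ge\kappa$. For $z\in\Z^d$, let $g_{z,s}$ be the function of Lemma \ref{lemFront} with
\[
R(x)=(1-2\eps)L-|x-z|,\qquad m=\alpha,\qquad v'=(1-4\eps)vL^{1-\beta},\qquad(1-\delta)^m=\frac{1-5\eps}{1-4\eps}.
\]
The hypothesis of the lemma holds by \eqref{kappa}. Since $v't\le(1-4\eps)L$, for $0\le s\le t$ we have
\begin{equation}\label{sandwich}
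\eps^\alpha\one_{|x-z|\le\eps L}\le g_{z,s}(x)\le\one_{|x-z|\le(1-2\eps)L}.
\end{equation}
Fix $s$ and $u\ge0$, and put $U(z)=\|g_{z,s}u\|$. This function has finite support. The kernel in \eqref{front} is at most $J\max(L,|x-y|)^{-\alpha}$, and hence at most $CL^{d-\alpha}K_L(z-y)$ when $g_{z,s}(x)\ne0$. By Cauchy-Schwarz, $\sum_xg_{z,s}(x)u_x\le CL^{d/2}U(z)$. Each $y$ is within distance $\eps L$ of at least $cL^d$ points $z'\in\Z^d$. So \eqref{K1}, \eqref{sandwich} and Cauchy-Schwarz give
\[
\sum_yK_L(z-y)u_y\le CL^{-d}\sum_{z'}K_L(z-z')\sum_{|y-z'|\le\eps L}u_y\le CL^{-d/2}(K_L*U)(z).
\]
We conclude that
\begin{equation}\label{closed}
\cD[g_{z,s}^2](u)\le2\gamma\,U(z)\,(K_L*U)(z),\qquad\gamma=CL^{d-\alpha}.
\end{equation}

\emph{2. The convolution semigroup.} As $\beta\le\alpha-d$, we have $\gamma t\le C$ and $\theta_\eta\le C$. Let $\mathcal G_s=\exp(s\gamma K_L*)$. Expanding the exponential and using \eqref{K2}, we obtain for bounded $b\ge0$
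\begin{equation}\label{semi}
b\le\mathcal G_sb\le b+Ct\gamma\,K_L*b\quad(0\le s\le t),\qquad\qquad t\gamma K_L(z)\le C\theta_\eta K_\eta(z)\quad(|z|\ge\eps\eta).
\end{equation}
Let $b_0=\theta_\eta$ on $[S]_{2\eps\eta}$ and $b_0=1$ elsewhere on $\Z^d$. Put
\[
\mu=L^{-d}f^{[\eps L]},\qquad b_s=\mathcal G_sb_0,\qquad\check b_s=\mathcal G_{t-s}(\mu b_t).
\]
The support of $\mu$ lies in $[S]_{\eps L}$, at distance at least $\eps\eta$ from the complement of $[S]_{2\eps\eta}$. Thus \eqref{semi} gives $b_t\le C\theta_\eta$ on this support, and therefore
\begin{equation}\label{bcheck}
\check b_0\le C\theta_\eta\,\mathcal G_t\mu .
\end{equation}

\emph{3. The weight.} Define $f_s=\sum_z\big(\check b_s(z)/b_s(z)\big)g_{z,s}^2$, which is a finite sum on $\Lambda$. We have
\[
\partial_s\frac{\check b_s}{b_s}=-\gamma\,\frac{K_L*\check b_s}{b_s}-\gamma\,\frac{\check b_s\,(K_L*b_s)}{b_s^2}.
\]
The triangle inequality, \eqref{closed} and the symmetry of $K_L$ now give
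\begin{align*}
\cD[f_s](u)&\le\sum_z\Big(\partial_s\frac{\check b_s}{b_s}\Big)(z)\,U(z)^2+2\gamma\sum_{z,z'}\frac{\check b_s(z)}{b_s(z)}K_L(z-z')U(z)U(z')\\
&=-\gamma\sum_{z,z'}K_L(z-z')\,\check b_s(z)\,b_s(z')\Big(\frac{U(z)}{b_s(z)}-\frac{U(z')}{b_s(z')}\Big)^2\le0 .
\end{align*}

\emph{4. The endpoints.} By \eqref{sandwich}, $f_t=\sum_z\mu(z)g_{z,t}^2\ge cf$. By \eqref{bcheck}, $\check b_0/b_0\le C\mathcal G_t\mu$ everywhere. With \eqref{K1}, \eqref{K2} and \eqref{semi} this yields
\[
f_0\le CL^dK_L*\mathcal G_t\mu\le CK_L*f^{[L]} .
\]
Now let $x\notin S_\eta$. If $g_{z,0}(x)\ne0$, then $d_S(z)>\eta-(1-2\eps)L\ge2\eps\eta$. For such $z$ we have $b_0(z)=1$ and, by \eqref{semi}, $\mathcal G_t\mu(z)\le C\theta_\eta(K_\eta*\mu)(z)$. Hence
\[
f_0(x)\le C\theta_\eta^2L^d(K_L*K_\eta*\mu)(x)\le C\theta_\eta^2(K_\eta*f^{[L]})(x).
\]
The path $f_s/c$ proves \eqref{pow}.
\end{proof}

\subsection{Proof of Theorem \ref{thmMVB}}

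Propositions \ref{propMom} and \ref{propPow} provide $f^+$ with $\one_X\preceq_tf^+$. Put $\Theta=\dG(\one_{X_\eta^c}f^+)$. Then $\Theta\le Ct^2\eta^{-2p-2}N$ in case (i) and $\Theta\le C\theta_\eta^2T_{L,\eta}$ in case (ii), as functions of the occupation numbers. It suffices to show that
\begin{equation}\label{goal}
\omega_t(N_X^{(q)})^{\frac1{2q}}\le\omega(N_{X_\eta}^q)^{\frac1{2q}}+\omega(\Theta^q)^{\frac1{2q}} .
\end{equation}
All operators here commute with $N$, and \eqref{goal} passes to mixtures by Minkowski's inequality. So we may assume that $\omega$ is given by a symmetric unit vector $\psi\in\ell^2(\Lambda^n)$. We may also assume $n\ge q$, since otherwise the left side vanishes. With $\Pi=\prod_{k\le q}\one_X(x_k)$, we then have $\omega_t(N_X^{(q)})=n^{(q)}\|\Pi e^{-itH}\psi\|^2$.

Write $\psi=\sum_\cI\psi_\cI$, where $\cI$ runs over the subsets of $\{1,\dots,q\}$ and
\[
\psi_\cI=\prod_{k\in\cI}\one_{X_\eta^c}(x_k)\prod_{k\le q,\,k\notin\cI}\one_{X_\eta}(x_k)\,\psi .
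\]
Apply Lemma \ref{lemProd} to $\psi_\cI$, using $\one_X\preceq_tf^+$ for $k\in\cI$ and $\one_X\preceq_t1$ for $k\notin\cI$. By the symmetry of $\psi$ and H\"older's inequality,
\[
n^{(q)}\|\Pi e^{-itH}\psi_\cI\|^2\le n^{(q)}\Big\langle\psi_\cI,\prod_{k\in\cI}f^+(x_k)\psi_\cI\Big\rangle\le\omega\big(\Theta^{|\cI|}N_{X_\eta}^{q-|\cI|}\big)\le\omega(\Theta^q)^{\frac{|\cI|}q}\omega(N_{X_\eta}^q)^{\frac{q-|\cI|}q}.
\]
Taking square roots and summing over $\cI$ gives the $q$th power of \eqref{goal}. \qed

\subsection{Proofs of Theorems \ref{thmLCA} and \ref{thmLRB}}

\subsubsection{Geometry}

Choose $0<\eps\le\frac14$ with $v_1=(\frac12-\eps)v>\kappa$, and put $L=(\frac12-\eps)\xi\in[\xi/4,\xi/2]$. Then $t\le L^\beta/v_1$. So Proposition \ref{propPow} applies with this $L$ for all times up to $t$, on $\Lambda$ and on any subset of $\Lambda$. Also
\begin{equation}\label{theta}
\theta_r\le\theta_\xi\le t\xi^{-\beta}\le C .
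\end{equation}
For $\eta\in\{\xi,r\}$, let $\tau_\eta=K_\eta*\one_{[X]_{2\xi}}$, so that $T=\dG(\one_{X_r^c}\tau_r)$. We shall use
\begin{equation}\label{tau}
\frac{c\,\xi^d\eta^{\alpha-d}}{(\eta+d_X)^{\alpha}}\le\tau_\eta\le C,\qquad\qquad\big\|\one_{X_{2\xi}}(K_\eta*u)\big\|\le C\big\|\tau_\eta^{1/2}u\big\| .
\end{equation}
The lower bound comes from the ball of radius $2\xi$ around the nearest point of $X$. In particular, $\tau_\xi\ge c$ on $X_{2\xi}$. The norm bound follows by summing $|K_\eta*u|^2\le CK_\eta*|u|^2$ over $X_{2\xi}$.

Let $I=X_\xi$ and $O=X_\xi^c$, so that $H^0=H_I+H_O$. We also divide $\Lambda$ into
\[
\Lambda_0=X_{2L},\qquad\Lambda_1=X_{3r/4}\setminus X_{2L},\qquad\Lambda_2=X_{3r/4}^c .
\]
Define the following functions of the occupation numbers:
\begin{gather*}
M=N_I,\qquad F_I=\dG(\one_{\Lambda_1\cap I}\tau_\xi),\qquad F_O=\dG(\one_{\Lambda_1\cap O}\tau_\xi),\qquad F=F_I+F_O,\qquad G=\dG(\one_{\Lambda_2}\tau_r),\\
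Q=\theta_\xi^2M+\theta_r^2(1+M)G,\qquad W=F+F^2+Q+Q^2+\xi^{-2d}M^2(\theta_\xi^2F_O^2+\theta_r^2G^2).
\end{gather*}
Let $\Sigma$ be the odd continuous function that vanishes on $[0,\frac12]$, equals $1$ on $[1,\infty)$, and is linear in between. Put
\[
\sigma(x)=\Sigma\Big(\frac{d_X(x)-\xi}{\eps\xi}\Big),\qquad P=\prod_k|\sigma(x_k)| .
\]
Note that $\sigma\le0$ on $I$ and $\sigma\ge0$ on $O$. We write $\langle Z\rangle_\phi=\langle\phi,Z\phi\rangle$.

\subsubsection{The cost of decoupling}

\begin{lemma}\label{lemCut}
For every vector $\phi$ of fixed particle number,
\[
\|(1-P)\phi\|^2+t^2\|(HP-PH^0)\phi\|^2\le C\langle W\rangle_\phi .
\]
\end{lemma}

\begin{proof}
We have $0\le P\le1$, and $P=1$ unless some particle satisfies $|d_X(x_k)-\xi|<\eps\xi$. Such a particle lies in $\Lambda_1\cap X_{2\xi}$. Hence $(1-P)^2\le CF$.

\emph{1. Interaction.} Its contribution to $HP-PH^0$ is $\sum_{x\in I,\,y\in O}w_{xy}n_xn_yP$. Where $P\ne0$, every occupied $y\in O$ has $d_X(y)\ge(1+\eps/2)\xi$, so $|x-y|\ge c\,d_X(y)$ for all $x\in I$. By \eqref{tau}, $t\,d_X^{-\alpha}$ is at most $C\xi^{-d}\theta_\xi\tau_\xi$ on $O$ and at most $C\xi^{-d}\theta_r\tau_r$ on $\Lambda_2$. Therefore
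\[
t\,\Big|\sum_{x\in I,\,y\in O}w_{xy}n_xn_yP\Big|\le C\xi^{-d}M(\theta_\xi F_O+\theta_rG)\le CW^{1/2}.
\]

\emph{2. Hopping.} The diagonal entries of $h$ cancel. Let the configuration $\mathbf x'$ arise from $\mathbf x$ by moving one particle from $x$ to $y\ne x$. The corresponding matrix element of $HP-PH^0$ is $h_{yx}(P(\mathbf x)-P(\mathbf x'))$ if $x,y$ both lie in $I$ or both in $O$. Otherwise it is $h_{yx}P(\mathbf x)$. In either case its modulus is at most
\[
\nu_{xy}=|h_{xy}|\,|\sigma(x)-\sigma(y)| .
\]
So the hopping contributes a vector of norm at most $\|\dG(\nu)|\phi|\|$, where $|\phi|$ is the pointwise modulus.

Put $\pi^0=\one_{\Lambda_0}$, $\pi^1=\one_{\Lambda_1}\tau_\xi^{1/2}$ and $\pi^2=\one_{\Lambda_2}\tau_r^{1/2}$. Write $\nu=\sum_{i,j}\pi^ib^{ij}\pi^j$, where $b^{ij}$ is supported in $\Lambda_i\times\Lambda_j$ and $b^{ji}$ is its transpose. We claim that
\begin{equation}\label{blocks}
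b^{00}=b^{22}=0,\qquad\|b^{01}\|\le C\xi^{d-\alpha},\qquad\|b^{02}\|+\|b^{12}\|\le Cr^{d-\alpha},\qquad\|b^{11}\|\le C\xi^{-\beta}.
\end{equation}
Recall that $\sigma=-1$ on $X_{(1-\eps)\xi}$, that $\sigma=1$ outside $X_{5\xi/4}$, and that $\tau_\xi\ge c$ on $X_{2\xi}$. The first assertion follows at once. The others are checked as follows.
\begin{itemize}
\item Nonzero entries of $b^{01}$ have $|x-y|\ge\eps\xi$. Apply \eqref{K2} and \eqref{tau} with $\eta=\xi$.
\item Nonzero entries of $b^{02}$ and $b^{12}$ have $x\in X_{5\xi/4}$, and hence $|x-y|\ge r/8$. Apply \eqref{K2} and \eqref{tau} with $\eta=r$.
\item The part of $b^{11}$ with both sites in $X_{2\xi}$ has norm at most $C\|\nu\|\le C\xi^{-\beta}$. This follows from the Schur test, \eqref{kappa} and $|\sigma(x)-\sigma(y)|\le C\min(1,|x-y|/\xi)$. In the remaining part, one site is outside $X_{2\xi}$ and the other is in $X_{5\xi/4}$. As for $b^{01}$, its norm is at most $C\xi^{d-\alpha}\le C\xi^{-\beta}$.
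\end{itemize}

\emph{3. Second quantization.} For nonnegative functions $f,g$ on $\Lambda$ and any matrix $b$,
\begin{equation}\label{sq}
\|\dG(fbg)\phi\|^2\le\|b\|^2\big\langle\big(\|f\|_\infty^2+\dG(f^2)\big)\dG(g^2)\big\rangle_\phi .
\end{equation}
To see this, expand the left side as a sum over pairs of particles $k,l$. The terms $k=l$ give the first summand. For $k\ne l$,
\[
|\langle f_kb_kg_k\phi,f_lb_lg_l\phi\rangle|=|\langle b_kg_kf_l\phi,b_lg_lf_k\phi\rangle|\le\tfrac12\|b\|^2\big(\|g_kf_l\phi\|^2+\|g_lf_k\phi\|^2\big),
\]
and these terms give the second.

The second quantizations of the squares of $\pi^0,\pi^1,\pi^2$ are $N_{\Lambda_0}\le M$, $F$ and $G$. Functions of the positions have the same expectation in $|\phi|$ as in $\phi$. So \eqref{theta}, \eqref{blocks} and \eqref{sq} yield
\begin{align*}
t^2\|\dG(\nu)|\phi|\|^2&\le C\big\langle F+F^2+\theta_\xi^2(M+F+MF)+\theta_r^2(M+F+G+MG+FG)\big\rangle_\phi\\
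&\le C\langle(1+F)(F+Q)\rangle_\phi\le C\langle W\rangle_\phi .\qedhere
\end{align*}
\end{proof}

\subsubsection{Estimates along the decoupled evolution}

\begin{lemma}\label{lemW}
Let $\psi$ have fixed particle number and $N_{X_r\setminus X}\psi=0$. Let $A\in\cB_X$ with $\|A\|\le1$, and put $\phi_s=e^{-isH^0}A^I(t)\psi$. Then
\[
\langle W\rangle_{\phi_s}\le C\langle E+E^2\rangle_\psi\qquad(0\le s\le t).
\]
\end{lemma}

\begin{proof}
The operator $A$ commutes with $n_y$ for $y\notin X$, and hence with $M$. Also $M$ commutes with $H^0$, and $M\psi=N_X\psi$.

\emph{1. Outer particles.} We apply Proposition \ref{propPow} on the lattice $O$, with $\eta=r/4\ge L$. For $f=\one_{\Lambda_1\cap O}\tau_\xi$ take $S=\Lambda_1\cap O$, so that $S_\eta\subset X_r$. By \eqref{K1}, $f^{[L]}\le C\tau_\xi$. Since $K_{r/4}\le4^dK_r$, we obtain from \eqref{K2} that $f\preceq_sf^+$ with
\[
f^+\le C\theta_r^2K_r*\tau_\xi\le C\theta_r^2\tau_r\qquad\text{on }X_r^c .
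\]
For $f=\one_{\Lambda_2}\tau_r$ take $S=O$, which gives $f^+\le CK_L*\tau_r\le C\tau_r$.

We have $\phi_s=A^I(t-s)e^{-isH^0}\psi$, and the contraction $A^I(t-s)$ commutes with $M$, $F_O$ and $G$. The vector $\psi$ has no particles in $O\cap X_r$. Hence \eqref{mom} for $H_O$ gives, for every function $\Phi\ge0$ and $j=1,2$,
\begin{equation}\label{outer}
\langle\Phi(M)F_O^j\rangle_{\phi_s}\le C\sum_{i=1}^j\langle\Phi(N_X)(\theta_r^2T)^i\rangle_\psi,\qquad
\langle\Phi(M)G^j\rangle_{\phi_s}\le C\sum_{i=1}^j\langle\Phi(N_X)T^i\rangle_\psi .
\end{equation}
Likewise $\langle\Phi(M)\rangle_{\phi_s}\le\langle\Phi(N_X)\rangle_\psi$.

\emph{2. Inner particles.} For $j=0,1,2$, let $I_j=I\setminus X_{jL}$ and $Z_j=N_{I_j}+\theta_\xi^2M$. Proposition \ref{propPow} on the lattice $I$, with $\eta=L$, gives $\one_{I_j}\preceq_{s'}C\one_{I_{j-1}}+C\theta_\xi^2$ for $j=1,2$ and $0<s'\le t$. By \eqref{mom},
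\[
e^{is'H^0}(Z_j+Z_j^2)e^{-is'H^0}\le C(Z_{j-1}+Z_{j-1}^2)\qquad(|s'|\le t).
\]
Now $F_I\le CZ_2$, $\phi_s=e^{i(t-s)H^0}Ae^{-itH^0}\psi$, and $A$ commutes with $Z_1$. Using the last inequality twice, we find
\begin{equation}\label{inner}
\langle F_I+F_I^2\rangle_{\phi_s}\le C\langle Z_1+Z_1^2\rangle_{e^{-itH^0}\psi}\le C\langle Z_0+Z_0^2\rangle_\psi=C\langle\theta_\xi^2N_X+\theta_\xi^4N_X^2\rangle_\psi .
\end{equation}

\emph{3. Conclusion.} By \eqref{outer} and \eqref{inner}, the terms $F+F^2+Q$ of $W$ contribute at most $C\langle E+E^2\rangle_\psi$. The term $Q^2$ contributes at most
\[
C\big\langle\theta_\xi^4N_X^2+\theta_r^4(1+N_X)^2(T+T^2)\big\rangle_\psi\le C\langle E+E^2\rangle_\psi,
\]
because $\theta_r^2(1+N_X)\le C+E$. By \eqref{theta} and \eqref{outer}, the last term of $W$ contributes at most $C\theta_r^2\xi^{-2d}\langle N_X^2(T+T^2)\rangle_\psi\le C\langle E\rangle_\psi$.
\end{proof}

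\subsubsection{Proof of Theorem \ref{thmLCA}}

All operators in \eqref{LCA} and \eqref{dec} commute with $N$, and the squares of these inequalities are linear in $\omega$. So it suffices to treat $\psi$ and $A$ as in Lemma \ref{lemW}. We start from the identity
\[
e^{itH}Pe^{-itH^0}-P=i\int_0^te^{isH}(HP-PH^0)e^{-isH^0}\,ds .
\]
Put $\Delta_0=e^{-itH}-e^{-itH^0}$. Lemmas \ref{lemCut} and \ref{lemW} give
\[
\|\Delta_0A^I(t)\psi\|\le\|(1-P)\phi_0\|+\|(1-P)\phi_t\|+\int_0^t\|(HP-PH^0)\phi_s\|\,ds\le C\langle E+E^2\rangle_\psi^{1/2}.
\]
This includes the case $A=1$. Since
\[
\Delta_1:=A(t)-A^I(t)=e^{itH}\big(A\Delta_0-\Delta_0A^I(t)\big),
\]
we obtain $\|\Delta_j\psi\|^2\le C\langle E+E^2\rangle_\psi$ for $j=0,1$.

Finally, split $\psi=\one_{E\le1}\psi+\one_{E>1}\psi$. The first vector again has fixed particle number and an empty shell, so the last bound applies to it. For the second we use $\|\Delta_j\|\le2$. Together these give $\|\Delta_j\psi\|^2\le C\langle\min(1,E)\rangle_\psi$. \qed

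\subsubsection{Proof of Theorem \ref{thmLRB}}

(i) As $B$ commutes with $A^I(t)$, we have $[A(t),B]=[\Delta_1,B]$. Cauchy-Schwarz and \eqref{LCA}, applied to $A$ and $A^*$, give $|\omega([A(t),B])|\le C\cE$. Put
\[
\vartheta=|X|^{1/2}(\theta_\xi+\xi^{d/2}\theta_r),\qquad\mathcal N=1+N_X/|X|+\xi^{-d}T .
\]
Since $\diam X\le\xi$, we have $|X|\le|[X]_{2\xi}|\le C\xi^d$. Thus \eqref{E} gives $E\le C\vartheta^2\mathcal N^4$, and \eqref{dens}--\eqref{Tbound} give $\omega(\mathcal N^q)\le C_\lambda$. Therefore $\cE^2\le\omega(E^{q/4})\le C_\lambda\vartheta^{q/2}$, which is \eqref{LRB1}.

(ii) Formula \eqref{zeta} can be written as
\begin{equation}\label{zeta2}
\zeta=\min\Big(\beta,\frac{2\beta(\alpha-d)}{2\beta+d}\Big).
\end{equation}
Fix $v=v(d,\alpha,J)\ge2\kappa+1$ and let $\xi=r^{\zeta/\beta}/2\le r/2$. For $r\ge r_0$ we have $\xi\ge\max(1,\diam X)$. Moreover $\xi^{d-\alpha}\le\xi^{-\beta}\le2r^{-\zeta}$, and $\xi^{d/2}r^{d-\alpha}\le r^{-\zeta}$ by \eqref{zeta2}. So (i) gives \eqref{LRB2} for $t\le\xi^\beta/v$. For larger $t$ we have $tr^{-\zeta}\ge1/(2v)$, and \eqref{LRB2} follows from $\|[A(t),B]\|\le2$. \qed

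\subsection{Proof of Theorem \ref{thmOpt}}

In this section $\alpha=d+1$ is allowed, and constants depend only on $d,\alpha,J$.

\subsubsection{Focusing a single particle}

Let $e_0,\dots,e_\ell$ be orthonormal vectors. Let $z_0,\dots,z_\ell>0$ be such that
\[
\mathsf e=\sum_{j\text{ even}}z_je_j,\qquad\mathsf o=\sum_{j\text{ odd}}z_je_j
\]
are unit vectors. Put $s_j=\sum_{i\le j}(-1)^iz_i^2$, so that $|s_j|\le1$ and $s_{-1}=s_\ell=0$. For $\Omega>0$, define the Hermitian matrix
\begin{equation}\label{chain}
\mathsf h=i\Omega\sum_{j=0}^{\ell-1}\frac{s_j}{z_jz_{j+1}}\big(|e_{j+1}\rangle\langle e_j|-|e_j\rangle\langle e_{j+1}|\big).
\end{equation}
Then $\langle e_j,-i\mathsf h(\mathsf e+\mathsf o)\rangle=\Omega(s_{j-1}-s_j)/z_j=-(-1)^j\Omega z_j$. Since $\mathsf h$ exchanges even and odd indices, $-i\mathsf h\mathsf e=\Omega\mathsf o$ and $-i\mathsf h\mathsf o=-\Omega\mathsf e$. Hence
\begin{equation}\label{rot}
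\langle e_0,e^{-is\mathsf h}\mathsf o\rangle=-z_0\sin\Omega s .
\end{equation}
Suppose that $\ell$ is odd and $\sum_{0<j<\ell}z_j^2\le\frac1{100}$. Then $z_0^2,z_\ell^2\ge0.99$ and $\|e_\ell-\mathsf o\|^2=2(1-z_\ell)\le\frac1{50}$. In that case
\begin{equation}\label{rot2}
|\langle e_0,e^{-is\mathsf h}e_\ell\rangle+z_0\sin\Omega s|\le\tfrac17 .
\end{equation}

\begin{lemma}\label{lemFocus}
There is $C_1\ge2$ such that the following holds for every $L\ge1$. On the ball $\{|x|\le C_1L\}$ there are a Hermitian matrix $h'$ obeying \eqref{decay} and a unit vector $\varphi$ with $\|\varphi\|_\infty\le CL^{-d/2}$ such that, for some $t\in[cL^\beta,CL^\beta]$,
\[
\Big|\int_0^t\langle\delta_0,e^{-ish'}\varphi\rangle\,ds\Big|\ge ct .
\]
\end{lemma}

\begin{proof}
Suppose first that $\alpha\ge d+1$. On $\Z$, take $\ell=2\lceil L\rceil$ and $e_j=\delta_j$. Let $z_0^2=\frac12$, $z_j^2=1/\ell$ for even $j>0$, and $z_j^2=2/\ell$ for odd $j$. For $\Omega=J/\ell$, \eqref{chain} is a nearest-neighbor matrix with entries of modulus at most $J$. On $\{0,\dots,\ell\}^d$, let $h'$ be the sum of $d$ copies of it, one for each coordinate, and let $\varphi=\mathsf o^{\otimes d}$. By \eqref{rot}, the integrand is $(-2^{-1/2}\sin\Omega s)^d$. Take $t=\pi/\Omega$.

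Now let $\alpha<d+1$, so that $\beta=\alpha-d$. Let $\ell$ be the least positive odd integer with $2^\ell\ge L$. Let $e_0=\delta_0$, and for $j\ge1$ let $e_j$ be the normalized indicator function of $\{2^{j-1}\le|x|_\infty<2^j\}$. For $0<j<\ell$, put $z_j=\eps2^{(j-\ell)\beta/2}$, where $\eps^2\sum_{k\ge1}2^{-k\beta}=\frac1{100}$. Fix $z_0$ and $z_\ell$ by normalization.

The entries of \eqref{chain} between the supports of $e_j$ and $e_{j+1}$ are at most
\[
C\Omega\,2^{(\ell-j)\beta}2^{-jd}=C\Omega\,2^{\ell\beta}2^{-j\alpha},
\]
and they connect sites at distance at most $C2^j$. So $h'=\mathsf h$ obeys \eqref{decay} for $\Omega=c2^{-\ell\beta}$. Take $\varphi=e_\ell$ and $t=\pi/\Omega$. By \eqref{rot2}, the integral has modulus at least $(2z_0-\pi/7)/\Omega\ge t/\pi$.
\end{proof}

\subsubsection{Coupling to a condensate}

Let $r\ge C_1L$ be an integer and $Y=\{r+1,\dots,2r\}^d$. Let $\Lambda$ be a box that contains $Y$ and the ball of Lemma \ref{lemFocus}, and extend $h'$ by zero. Define the orthonormal vectors
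\[
\chi=r^{-d/2}\one_Y,\qquad\chi'(y)=e^{2\pi iy_1/r}\chi(y),
\]
and put
\[
h=h'+\gamma\big(|\varphi\rangle\langle\chi|+|\chi\rangle\langle\varphi|\big),\qquad\gamma=c_0L^{d/2}r^{d/2-\alpha},\qquad w=0 .
\]
The new entries are at most $Cc_0r^{-\alpha}$ and connect sites at distance at most $Cr$. So \eqref{decay} holds for small $c_0$. Moreover $h\chi'=0$, $h'\chi=0$, and $\gamma t\le Cc_0r^{\beta+d-\alpha}\le Cc_0$. Iterating Duhamel's formula once, we get
\[
\mathsf a:=\langle\delta_0,e^{-ith}\chi\rangle=-i\gamma\int_0^t\langle\delta_0,e^{-ish'}\varphi\rangle\,ds+\mathsf r,\qquad|\mathsf r|\le\tfrac12\gamma^2t^2 .
\]
By Lemma \ref{lemFocus}, we can fix $c_0$ so small that $|\mathsf a|\ge c\gamma t$.

Take $n=r^d$ particles. Let $\psi_1=\chi^{\otimes n}$ and $\psi_2=(\chi')^{\otimes n}$, and let $\omega$ be the state of $\psi=(\psi_1+\psi_2)/\sqrt2$. In both $\psi_1$ and $\psi_2$, each $n_y$ with $y\in Y$ is binomial with mean one. Its factorial moments are at most one, so its $q$th moment is at most $q^q$. Hence $\omega(n_y^q)\le2q^q$, and we have an $r$-model. Since $H\psi_2=0$ and $n_0\psi_2=0$,
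\begin{equation}\label{arrive}
\omega_t(n_0)=\tfrac12n|\mathsf a|^2\ge c\,t^2L^dr^{2(d-\alpha)} .
\end{equation}
This proves (i).

For (ii), let $A=\one_{n_0\ge1}$, and let $B$ act as $|\psi_1\rangle\langle\psi_2|$ on the Fock space over $Y$. Both operators conserve the particle number. We have $B\psi=\psi_1/\sqrt2$, $B^*\psi=\psi_2/\sqrt2$ and $A(t)\psi_2=0$. Therefore
\begin{equation}\label{comm}
\omega([A(t),B])=\tfrac12\langle\psi_1,A(t)\psi_1\rangle=\tfrac12\big(1-(1-|\mathsf a|^2)^n\big)\ge\tfrac12\big(1-e^{-n|\mathsf a|^2}\big).
\end{equation}

If $\alpha\le3d/2+1$, the minimum in \eqref{zeta2} is attained by the second entry. For large $r$, choose $L=r^{\zeta/\beta}/C_1\ge1$. Then $t\le Cr^\zeta$, and \eqref{arrive} gives $n|\mathsf a|^2\ge cL^{2\beta+d}r^{2(d-\alpha)}\ge c$. So \eqref{comm} is bounded below by a positive constant.

If $\alpha>3d/2+1$, then $\zeta=1$ and one particle suffices. Let $\ell\in\{r+1,r+2\}$ be odd, and let $\Lambda$ be the segment $\{0,\dots,\ell+1\}$ of a coordinate axis. Let $h$ be \eqref{chain} with $e_j=\delta_j$, $z_j^2=1/(100\ell)$ for $0<j<\ell$, and $\Omega=J/(100\ell)$. Take $n=1$, $Y=\{\ell,\ell+1\}$, $\chi=\delta_\ell$, $\chi'=\delta_{\ell+1}$ and $t=\pi/(2\Omega)\le Cr$. Then $|\mathsf a|\ge\frac12$ by \eqref{rot2}, and \eqref{comm} completes the proof. \qed

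\end{document}
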